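\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathscr{H}^{N-1}}
\newcommand{\imt}{\mathrm{im}_{\rm T}}
\newcommand{\img}{\mathrm{im}_{\rm G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\lv}{\lambda_{\rm v}}
\newcommand{\lp}{\lambda_{\rm p}}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
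\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\title[Core-radius approximation of cavitation]{Topological obstructions and unconditional convergence in the core-radius approximation of cavitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bresciani and Friedrich approximated a model for cavitation with volume and surface energy by functionals on perforated domains. They constructed recovery sequences under an additional hypothesis on the perimeters of the images of small balls, and left open whether it can be dropped. We show that it cannot be dropped in dimensions two and three. Planar cavities with too many pieces and toroidal cavities have no recovery sequence, and for a clamped body under uniform dilation even the infima fail to converge. We also prove that $\Gamma$-convergence holds in every dimension, with no additional hypothesis, once the perimeter of the holes is mollified at a positive length scale. This scale may vanish at any rate, independently of the core radius.
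\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Rubber-like solids nucleate voids under strong tension. Since the work of Ball \cite{ball82}, this has been described by Sobolev deformations $y\colon\Omega\to\RN$ that are discontinuous at a set $A$ of flaw points. If creating a cavity has a cost, one is led to the energy
\begin{equation}\label{eq:E}
\E(A,y):=\int_\Omega W(Dy)\,dx+\lv\sum_{a\in A}|\imt(y,a)|+\lp\sum_{a\in A}\per(\imt(y,a)),
\end{equation}
where $\imt(y,a)$ is the cavity opened at $a$ and $A$ has at most $M$ elements.

Singular deformations are hard to compute. A standard remedy is to remove a ball of radius $\eps$ around each flaw point and to forbid cavitation in the remaining domain $\Omega^A_\eps$. The cavities are then replaced by the \emph{holes} $E_a:=\imt(y,B(a,\eps))$ enclosed by the deformed spheres, and the energy becomes
\begin{equation}\label{eq:Eeps}
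\E_\eps(A,y):=\int_{\Omega^A_\eps}W(Dy)\,dx+\lv\sum_{a\in A}|E_a|+\lp\sum_{a\in A}\per(E_a).
\end{equation}
This paper is about whether $\E_\eps$ $\Gamma$-converges to $\E$ as $\eps\to0^+$.

\subsection{Relevant literature}
The existence theory for cavitation with surface energy is due to M\"uller and Spector \cite{MS} and to Henao and Mora-Corral \cite{HMC10,HMC12}. For $\lv=\lp=0$, the model with prescribed flaw points was introduced in \cite{SS}. Convergence of minimizers on perforated domains was proved by Sivaloganathan, Spector, and Tilakraj \cite{SST} for one flaw point, and by Henao \cite{henao} for several.

The functional \eqref{eq:Eeps} was proposed by Bresciani and Friedrich \cite{BF}, which is the closest earlier work. They proved compactness and the $\Gamma$-liminf inequality. For $\lp>0$, their recovery sequences \cite[Theorem 2.5]{BF} require
\begin{equation}\label{eq:P}
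\liminf_{r\to0^+}\per(\imt(y,B(a,r)))=\per(\imt(y,a))\quad\text{for all }a\in A,
\end{equation}
the lower limit being taken over good radii (see Section \ref{sec:prelim}). They exhibited a cavity with a spike that violates \eqref{eq:P}, but left open whether such states have recovery sequences. They also suggested that violating \eqref{eq:P} should not be energetically favorable. We know of no later progress on these questions.

Our negative results rest on two geometric principles that are familiar in other settings. In the plane, relaxing the perimeter under a connectedness constraint produces an extra Steiner term, as shown by Dayrens, Masnou, Novaga, and Pozzetta \cite{DMNP}. In space, a limit of multiplicity one cannot gain handles, a recurring theme in minimal surface theory (see, e.g., \cite{DP}). We prove the versions that we need. A different Lavrentiev gap, for the neo-Hookean energy at the borderline exponent, was recently found in \cite{BHMR}.

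\subsection{Contributions of the paper}
We prove three things.

First, $\E_\eps$ does \emph{not} $\Gamma$-converge to $\E$ when $N\in\{2,3\}$ and $\lp>0$. A planar cavity whose essential boundary has more than $M$ components has no recovery sequence, and neither does a spatial cavity with a handle (Theorem \ref{thm:obstruction}). For densities of standard growth, such cavities occur with finite energy in every domain, for every $M$ and every smooth boundary datum (Theorem \ref{thm:failure}).

Second, these cavities can be energetically favorable. For a suitable clamped body under uniform dilation, $\inf\E_\eps$ exceeds $\inf\E$ by an amount independent of $\eps$, and no minimizer satisfies \eqref{eq:P} (Theorem \ref{thm:gap}). In the plane, the ratio of the two infima can be arbitrarily large.

Third, a small change of the scheme removes the hypothesis \eqref{eq:P} in every dimension. Given a standard radial mollifier $\varrho_\eta$, we replace $\per(E_a)$ in \eqref{eq:Eeps} by
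\begin{equation}\label{eq:pereta}
\per_\eta(E_a):=\int_{\RN}|D(\varrho_\eta*\chi_{E_a})|\,d\xi
=\int_{\RN}\Big|\int_{S(a,\eps)}\varrho_\eta(\xi-y)\,(\cof D^{\rm t}y)\nu\,d\haus\Big|\,d\xi .
\end{equation}
Like the original term, this depends only on the trace of $y$ on the perforation. With the admissible classes and the assumptions on $W$ of \cite{BF}, the resulting functionals $\Gamma$-converge to $\E$ as $\eps,\eta\to0^+$, with no relation between the two parameters (Theorem \ref{thm:main}).

The recovery sequence comes from flattening the perforation. The exterior of a ball can be mapped onto the exterior of an arbitrarily thin lens with uniformly bounded distortion. At a fixed core radius, this makes the hole as close in measure to the cavity as we wish, at an elastic cost that does not depend on how close it is.

\subsection{Discussion and outlook}
A cavity may contain flat pieces of zero volume, where two parts of the body touch. The functional $\E$ does not see them, whereas the boundary of a hole runs along them twice. In our examples these pieces cannot all be removed for free, because the boundary of a hole is a parametrized sphere. In \eqref{eq:pereta}, two nearby sheets with opposite orientations cancel, and the discrepancy disappears.

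Three questions remain open. We do not identify the $\Gamma$-limit of the unmodified functionals $\E_\eps$. We do not decide whether it equals $\E$ for $N\ge4$, where White's theorem \cite{white} suggests that there is no topological obstruction. Finally, Theorem \ref{thm:gap} imposes the boundary condition by extension, as in \cite{SST,henao}, and we do not know whether the gap persists when only the trace is prescribed. All our other theorems use the trace condition of \cite{BF}.

\subsection{Structure of the paper}
Section \ref{sec:setting} contains the model and the statements. Section \ref{sec:prelim} recalls the results that we quote and treats changes of the reference configuration. The holes are studied in Section \ref{sec:perforated}. Theorems \ref{thm:main} and \ref{thm:obstruction} are proved in Section \ref{sec:proof}, and Theorems \ref{thm:failure} and \ref{thm:gap} in Section \ref{sec:example}.

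\subsection{Notation}
Balls and spheres are denoted by $B(a,r)$ and $S(a,r)$, and $\R^{N\times N}_+$ is the set of matrices with positive determinant. We write $|E|$ for the Lebesgue measure, $\partial^*E$ for the reduced boundary, and $\cong$ for equality up to Lebesgue null sets. The push-forward of a measure $\mu$ under $w$ is $w_\#\mu$. For $x=(x',x_N)\in\R^{N-1}\times\R$, we set $\|x\|:=|x'|+|x_N|$ and $K_r:=\{\|x\|<r\}$. The letter $c$ denotes positive constants that may change from line to line. Statement numbers in \cite{BF} refer to the arXiv version.

\section{Setting and main results}\label{sec:setting}

Let $N\ge2$ and let $\Omega\subset\RN$ be a bounded, simply connected Lipschitz domain with connected complement. We fix a compact set $H\subset\Omega$, a set $\Gamma\subset\partial\Omega$ with $\haus(\Gamma)>0$, and
\[
M\in\mathbb N,\qquad p>N-1,\qquad d\in W^{1,p}(\Omega;\RN),\qquad \lv,\lp\ge0.
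\]

\subsection{Variational model and its regularization}
The next two definitions are those of \cite{BF}. The notions appearing in them are recalled in Section \ref{sec:prelim}.

\begin{definition}[Deformations]\label{def:Y}
Let $A\subset H$ have at most $M$ elements. A map $y\in W^{1,p}(\Omega;\RN)$ belongs to $\Y^A$ if:
\begin{enumerate}[\rm(i)]
\item $\det Dy\in L^1(\Omega)$, $\det Dy>0$ a.e., and $y=d$ on $\Gamma$ in the sense of traces;
\item $y$ satisfies {\rm(INV)} and, for some numbers $\kappa_a>0$ and all $\varphi\in C_c^\infty(\Omega)$,
\[
-\frac1N\int_\Omega y\cdot(\cof Dy)D\varphi\,dx=\int_\Omega\varphi\det Dy\,dx+\sum_{a\in A}\kappa_a\varphi(a).
\]
\end{enumerate}
The set of all such pairs $(A,y)$ is denoted by $\Q$.
\end{definition}

For $0<\eps<\dist(H,\partial\Omega)$, let $\Omega^A_\eps:=\Omega\setminus\bigcup_{a\in A}\overline B(a,\eps)$.

\begin{definition}[Approximating deformations]\label{def:Yeps}
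Let $A\subset H$ have at most $M$ elements, at mutual distance at least $3\eps$. A map $y\in W^{1,p}(\Omega^A_\eps;\RN)$ belongs to $\Y^A_\eps$ if:
\begin{enumerate}[\rm(i)]
\item $\det Dy\in L^1(\Omega_\eps^A)$, $\det Dy>0$ a.e., $y=d$ on $\Gamma$, and $y$ satisfies {\rm(INV$'$)};
\item for each $a\in A$, the trace $y^*$ on $S(a,\eps)$ is of class $W^{1,p}$, is $\haus$-a.e.\ injective, and has nonnegative degree and $\haus$-a.e.\ positive area element; moreover, $y(x)\notin E_a$ for a.e.\ $x$, and the geometric images of $y$ and $y^*$ meet in an $\haus$-null set;
\item for all $\varphi\in C_c^\infty(\Omega)$,
\[
-\frac1N\int_{\Omega^A_\eps}y\cdot(\cof Dy)D\varphi\,dx-\frac1N\sum_{a\in A}\int_{S(a,\eps)}\varphi\,y^*\cdot n_{y^*}\,d\haus=\int_{\Omega^A_\eps}\varphi\det Dy\,dx .
\]
\end{enumerate}
The set of all such pairs $(A,y)$ is denoted by $\Q_\eps$.
\end{definition}

The functionals $\E$ and $\E_\eps$ are defined on $\Q$ and $\Q_\eps$ by \eqref{eq:E} and \eqref{eq:Eeps}. For $\eta>0$, we define $\E_{\eps,\eta}$ on $\Q_\eps$ by replacing $\per$ with $\per_\eta$ in \eqref{eq:Eeps}.

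Let $\eps_n\to0^+$, $(A_n,y_n)\in\Q_{\eps_n}$, and $(A,y)\in\Q$. We write $(A_n,y_n)\to(A,y)$ if the points of $A_n$ can be labeled $a^n_1,\dots,a^n_m$ so that $a^n_i\to a_i$, the set $A^*:=\{a_1,\dots,a_m\}$ contains $A$, and
\[
y_n\wk y\ \text{ in }W^{1,p}(\Omega^{A^*}_\delta;\RN),\qquad \det Dy_n\wk\det Dy\ \text{ in }L^1(\Omega^{A^*}_\delta)\qquad\text{for all }\delta>0.
\]
The convergence used in \cite{BF} is the case $A^*=A$. Allowing $A^*\ne A$ accounts for perforations that close up in the limit. Our lower bounds hold for this wider notion, and our recovery sequences have $A_n=A$.

\subsection{Main results}
As in \cite{BF}, we always assume the following.
\begin{enumerate}[(W1)]
\item $W\colon\R^{N\times N}\to[0,+\infty]$ is continuous and polyconvex. It is finite exactly on $\R^{N\times N}_+$, where it is of class $C^1$.
\item $W(F)\ge c|F|^p+g(\det F)$, where $g\ge0$ is a Borel function with $g(t)\to+\infty$ as $t\to0^+$ and $g(t)/t\to+\infty$ as $t\to+\infty$.
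\item $|F^\top DW(F)|\le c(W(F)+1)$ on $\R^{N\times N}_+$.
\end{enumerate}

\begin{theorem}[Unconditional $\Gamma$-convergence]\label{thm:main}
Let $N\ge2$, and let $(\eps_n)$ and $(\eta_n)$ be arbitrary sequences of positive numbers tending to zero.
\begin{enumerate}[\rm(i)]
\item If $(A_n,y_n)\to(A,y)$, then $\liminf_n\E_{\eps_n,\eta_n}(A_n,y_n)\ge\E(A,y)$.
\item For every $(A,y)\in\Q$ there are $y_n\in\Y^A_{\eps_n}$, defined for large $n$, such that $y_n=y$ in $\Omega^A_{5\eps_n}$ and $\lim_n\E_{\eps_n,\eta_n}(A,y_n)=\E(A,y)$.
\item If $\inf\E<+\infty$, then $\inf\E_{\eps_n,\eta_n}\to\min\E$, and every sequence of almost minimizers has a subsequence converging to a minimizer of $\E$.
\end{enumerate}
\end{theorem}

The remaining results show that one cannot take $\eta_n=0$.

\begin{definition}[Obstructed sets]\label{def:obstructed}
Let $C\subset\RN$ be a bounded set of finite perimeter and let $\Sigma:=\overline{\partial^*C}$. We call $C$ obstructed in each of the following cases:
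\begin{enumerate}[\rm(i)]
\item $N=2$ and $\Sigma$ has more than $M$ connected components;
\item $N=3$ and there are smooth closed $1$-forms $\alpha,\beta$ on a neighborhood of $\Sigma$ with $\int_{\partial^*C}\alpha\wedge\beta\neq0$.
\end{enumerate}
\end{definition}

By Poincar\'e duality, a smooth bounded open subset of $\R^3$ is obstructed as soon as one component of its boundary is not a sphere.

\begin{theorem}[Topological obstruction]\label{thm:obstruction}
Let $(A,y)\in\Q$ and suppose that $\imt(y,a)$ is obstructed for some $a\in A$. Then there is $\delta>0$ such that, whenever $\eps_n\to0^+$ and $(A_n,y_n)\to(A,y)$,
\[
\liminf_{n\to\infty}\E_{\eps_n}(A_n,y_n)\ge\E(A,y)+\lp\delta .
\]
\end{theorem}

For the examples, we need a material that can cavitate. We assume:
\begin{enumerate}[(W4)]
\item $p<N$, the function $g$ in (W2) is finite and convex, and $W(F)\le c(1+|F|^p+g(\det F))$ on $\R^{N\times N}_+$.
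\end{enumerate}
For instance, $W(F)=|F|^p+(\det F)^2+(\det F)^{-1}$ with $N-1<p<N$ satisfies (W1)--(W4).

\begin{theorem}[Failure of $\Gamma$-convergence]\label{thm:failure}
Let $N\in\{2,3\}$, $\lp>0$, and $H\neq\emptyset$, and assume {\rm(W4)}. Let $d$ be an orientation-preserving smooth diffeomorphism of $\overline\Omega$ onto its image. Then some $(A,y)\in\Q$ with $\E(A,y)<+\infty$ has an obstructed cavity. In particular, there is no sequence $\eps_n\to0^+$ along which $\E_{\eps_n}$ $\Gamma$-converges to $\E$.
\end{theorem}

Cavities attached to $\partial\Omega$ (see \cite[pp.~54--55]{MS}) are invisible to the identity in Definition \ref{def:Y}(ii), and so carry no volume or surface energy. To compare infima, we exclude them in the classical way. Let $d(x)=Rx$ and fix an open ball $\Omega'\supset\overline\Omega$. We call $(A,y)$ in $\Q$ or $\Q_\eps$ \emph{clamped} if, after extending $y$ by $d$, it belongs to the corresponding class for $\Omega'$.

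\begin{theorem}[Lavrentiev gap]\label{thm:gap}
Let $N\in\{2,3\}$, $M\in\mathbb N$, $\lv\ge0$, and $\lp>0$, and assume {\rm(W4)}. There are a Lipschitz domain $\Omega\ni0$, bi-Lipschitz equivalent to a ball, and numbers $R>1$ and $\Lambda>0$ such that the following holds for $d(x)=Rx$, $\Gamma=\partial\Omega$, and every compact set $H\subset\Omega$ containing $0$:
\begin{enumerate}[\rm(i)]
\item $\E(A,y)<\Lambda$ for some clamped $(A,y)\in\Q$;
\item $\E_\eps(A,y)\ge\Lambda$ for all $\eps$ and all clamped $(A,y)\in\Q_\eps$;
\item $\E(A,y)\ge\Lambda$ for all clamped $(A,y)\in\Q$ satisfying \eqref{eq:P}.
\end{enumerate}
If $N=2$ and $\theta>0$ is given, one can achieve $\E(A,y)<\theta\Lambda$ in {\rm(i)}.
\end{theorem}

Theorem \ref{thm:main} also holds for clamped states. Indeed, one applies it in $\Omega'$ and notes that the constraint $y=d$ in $\Omega'\setminus\Omega$ is preserved by limits and by the recovery sequence. So the modified scheme gives the correct minimum in the situation of Theorem \ref{thm:gap}.

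\section{Preliminaries}\label{sec:prelim}

\subsection{Topological degree}
Let $U$ be a bounded $C^1$ domain with outer normal $\nu$. We identify $w\in W^{1,p}(\partial U;\RN)$ with its continuous representative and set $n_w:=(\cof D^{\rm t}w)\nu$, where $D^{\rm t}$ is the tangential gradient. Thus $|n_w|$ is the area element of $w$. The degree $\deg(w,U,\cdot)$ is defined outside the null set $w(\partial U)$, and $\imt(w,U)$ is the set where it is nonzero. By \cite[Proposition 2.1]{MST},
\begin{equation}\label{eq:deg}
\int_{\RN}\deg(w,U,\xi)\dv\psi(\xi)\,d\xi=\int_{\partial U}\psi(w)\cdot n_w\,d\haus\quad\text{for all }\psi\in C^1(\RN;\RN).
\end{equation}

\begin{definition}[Spherical sets]
A bounded set $E\subset\RN$ is spherical if there is $w\in W^{1,p}(S(0,1);\RN)$ with
\[
\chi_E\cong\deg(w,B(0,1),\cdot),\qquad \per(E)=\int_{S(0,1)}|n_w|\,d\haus .
\]
\end{definition}

In this case \eqref{eq:deg} gives $D\chi_E=-w_\#(n_w\haus)$. Comparing total masses, we obtain
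\begin{equation}\label{eq:push}
|D\chi_E|=w_\#(|n_w|\haus).
\end{equation}

\subsection{Invertibility conditions}
Let $G$ be open and let $y\in W^{1,p}(G;\RN)$ have $\det Dy>0$ a.e. The geometric domain of $y$ consists of the points of approximate differentiability with positive Jacobian at which $y$ and $Dy$ agree with a $C^1$ map and its gradient on a compact set of density one. It has full measure. The geometric image $\img(y,E)$ is the image of the part of $E$ lying in the geometric domain. For a trace, it is the image of the points of approximate tangential differentiability with positive area element. Preimages of null sets under $y$ are null. If $y$ is a.e.\ injective, the change-of-variables formula holds, and in particular $|\img(y,E)|=\int_E\det Dy\,dx$.

For a bounded $C^2$ domain $U$ with $\partial U\subset G$, consider the property
\begin{equation}\label{eq:inv}
\begin{gathered}
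y|_{\partial U}\in W^{1,p}(\partial U;\RN),\qquad y(x)\in\imt(y,U)\ \text{ for a.e.\ }x\in G\cap U,\\
y(x)\notin\imt(y,U)\ \text{ for a.e.\ }x\in G\setminus U.
\end{gathered}
\end{equation}
Let $d_U$ be the signed distance from $\partial U$, negative in $U$, and let $U_h:=\{d_U<h\}$. Condition (INV$'$) requires that, for every such $U$, the domain $U_h$ satisfy \eqref{eq:inv} for a.e.\ small $h$. Condition (INV) requires this only for $U\Subset G$. Each of them implies that $y$ is locally bounded and a.e.\ injective \cite[Lemma 3.4]{MS}.

Following \cite[Definition 3.10]{BF}, we call $U$ \emph{good} for $y$ if \eqref{eq:inv} holds together with these local conditions:
\begin{itemize}
\item $\haus$-a.e.\ point of $\partial U$ lies in the geometric domain, $\cof Dy$ is integrable on $\partial U$, and $D^{\rm t}y$ is the tangential part of $Dy$;
\item $h=0$ is a Lebesgue point of $h\mapsto\int_{\partial U_h}|\cof Dy|$ and of $h\mapsto\int_{\partial U_h}\psi(y)\cdot(\cof Dy)\nu$ for all test fields $\psi$.
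\end{itemize}
Under (INV) or (INV$'$), for each admissible $U$ the domain $U_h$ is good for a.e.\ small $h$ \cite[Lemma 3.11]{BF}. The cavity $\imt(y,a)$ is the intersection of the closures of $\imt(y,B(a,r))$ over all good balls $B(a,r)$.

We use the following known results.

\begin{proposition}\label{prop:known}\hfill
\begin{enumerate}[\rm(i)]
\item {\rm(\cite[Lemma 3.5]{MS}, \cite[Lemma 3.15]{BF})} If $(A,y)\in\Q$ and $U\Subset\Omega$ is good, then
\[
\deg(y,U,\cdot)\cong\chi_{\imt(y,U)}\cong\chi_{\img(y,U)}+\sum_{a\in A\cap U}\chi_{\imt(y,a)}.
\]
If $U$ is a good ball, then $\imt(y,U)$ is spherical.
\item {\rm(\cite[Lemmas 5.1--5.4, Proposition 5.6]{BF})} If $(A,y)\in\Q_\eps$, then each hole $E_a$ is spherical, with $w$ the rescaled trace of $y$ on $S(a,\eps)$. If $U\Subset\Omega$ is good, then
\[
\deg(y,U,\cdot)\cong\chi_{\imt(y,U)}\cong\chi_{\img(y,U\cap\Omega^A_\eps)}+\sum_{a\in A\cap U}\chi_{E_a}.
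\]
\item {\rm(\cite[Lemma 6.1]{BF})} If $(A,y)\in\Q$, the points of $A$ are at least $3\eps$ apart, and all balls $B(a,\eps)$ with $a\in A$ are good, then the restriction of $y$ to $\Omega^A_\eps$ belongs to $\Y^A_\eps$.
\item {\rm(\cite[Theorem 2.3]{BF} with $\lv=\lp=0$)} If $\eps_n\to0^+$ and the states $(A_n,y_n)\in\Q_{\eps_n}$ have bounded elastic energy, then a subsequence converges to a state in $\Q$.
\end{enumerate}
\end{proposition}

In (iv), the limiting set $A$ consists of those points of $A^*$ at which a cavity opens. The second equality in \eqref{eq:pereta} follows from (ii) and \eqref{eq:deg}.

\subsection{Changes of the reference configuration}
We describe admissibility by a divergence identity, in the spirit of \cite{HMC10,HMC12}.

\begin{lemma}[Divergence identity]\label{lem:div}
Let $A\subset H$ have at most $M$ elements, and let $C_a$, $a\in A$, be bounded sets of positive measure. Let $y\in W^{1,p}(\Omega;\RN)$ be locally bounded and satisfy Definition \ref{def:Y}{\rm(i)}. The following are equivalent:
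\begin{enumerate}[\rm(a)]
\item $y\in\Y^A$ and $\imt(y,a)\cong C_a$ for all $a\in A$;
\item $y$ is a.e.\ injective, the sets $\img(y,\Omega)$ and $C_a$, $a\in A$, are pairwise disjoint up to null sets, and
\begin{equation}\label{eq:div}
-\int_\Omega\psi(y)\cdot(\cof Dy)D\varphi\,dx=\int_\Omega\varphi\,(\dv\psi)(y)\det Dy\,dx+\sum_{a\in A}\varphi(a)\int_{C_a}\dv\psi\,d\xi
\end{equation}
for all $\psi\in C^1(\RN;\RN)$ and all Lipschitz $\varphi$ with compact support in $\Omega$.
\end{enumerate}
Consequently, let $y\in\Y^A$ and let $f\colon\Omega\to\Omega$ be an orientation-preserving bi-Lipschitz homeomorphism that fixes each point of $A$ and is the identity near $\partial\Omega$. Then $y\circ f\in\Y^A$, with the same cavities as $y$ up to null sets.
\end{lemma}

\begin{proof}
Assume (a). Proposition \ref{prop:known}(i) gives the disjointness. Together with \eqref{eq:deg}, it also gives
\begin{equation}\label{eq:divU}
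\int_{\partial U}\psi(y)\cdot(\cof Dy)\nu\,d\haus=\int_U(\dv\psi)(y)\det Dy\,dx+\sum_{a\in A\cap U}\int_{C_a}\dv\psi\,d\xi
\end{equation}
for good $U$. Integrating over concentric balls, we obtain \eqref{eq:div} for smooth radial functions supported in balls of $\Omega$. For a general $\varphi$ and small $\eta$, the function $\varrho_\eta*\varphi$ is a superposition of these. Letting $\eta\to0^+$ yields \eqref{eq:div}.

Assume (b), and let $U\Subset\Omega$ be of class $C^2$. Test \eqref{eq:div} with functions of $d_U$. By the coarea formula, for a.e.\ small $h$ the domain $U_h$ satisfies \eqref{eq:divU} for a countable dense set of fields $\psi$. For a.e.\ $h$, the trace on $\partial U_h$ is also of class $W^{1,p}$, with $n_y=(\cof Dy)\nu$. By \eqref{eq:deg}, the integrable function
\[
\deg(y,U_h,\cdot)-\chi_{\img(y,U_h)}-\sum_{a\in A\cap U_h}\chi_{C_a}
\]
has zero distributional gradient, so it vanishes. By injectivity and disjointness, this implies \eqref{eq:inv} for $U_h$. Hence (INV) holds. The choice $\psi(\xi)=\xi/N$ in \eqref{eq:div} gives $y\in\Y^A$. Comparing the formula for the degree with Proposition \ref{prop:known}(i) on small balls, we get $\imt(y,a)\cong C_a$.

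For the last claim, use $(\cof Df)(Df)^\top=(\det Df)I$ and change variables. This shows that \eqref{eq:div} for $(y,\varphi)$ is the same identity as \eqref{eq:div} for $(y\circ f,\varphi\circ f)$. The other conditions in (b) are clearly preserved.
\end{proof}

The next consequence of (W3) is standard; compare \cite{ball02}.

\begin{lemma}[Bounded distortion]\label{lem:W}
For each $L>0$ there is $c_L$ such that $W(FG)\le c_L(W(F)+1)$ for all $F,G\in\R^{N\times N}_+$ with $|G|+|G^{-1}|\le L$.
\end{lemma}

\begin{proof}
By polar decomposition, $I$ is joined to $G$ by a smooth path $G_t$ in $\R^{N\times N}_+$ with $\int_0^1|G_t^{-1}\dot G_t|\,dt$ bounded in terms of $L$. By (W3), $|\frac{d}{dt}W(FG_t)|\le c(W(FG_t)+1)|G_t^{-1}\dot G_t|$. Gronwall's lemma concludes the proof.
\end{proof}

\section{Deformations on perforated domains}\label{sec:perforated}

\subsection{Convergence of the holes}
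We follow the argument of \cite[Theorem 2.4]{BF}, grouping together the perforations that have the same limit.

\begin{proposition}[Convergence of the holes]\label{prop:holes}
Let $(A_n,y_n)\to(A,y)$ with bounded elastic energies, and set $E^n_i:=\imt(y_n,B(a^n_i,\eps_n))$. For $a\in A$, let $I_a:=\{i:a_i=a\}$. Then
\[
u^n_a:=\sum_{i\in I_a}\chi_{E^n_i}\to\chi_{\imt(y,a)}\quad\text{in }L^1(\RN).
\]
\end{proposition}

\begin{proof}
Suppose that $\|u_a^n-\chi_{\imt(y,a)}\|_{L^1}\ge3\kappa>0$ along a subsequence. By (W2), the functions $\det Dy_n$, extended by zero, are equi-integrable. So we can choose $r_0>0$ such that $\overline B(a,r_0)\subset\Omega$ contains no other point of $A^*$, and the integrals of $\det Dy_n$ and $\det Dy$ over $B(a,r_0)$ are at most $\kappa$.

For a.e.\ $r\in(r_0/2,r_0)$, the ball $U:=B(a,r)$ is good for $y$ and for all $y_n$ with $n$ large. By Rellich's theorem and Fatou's lemma, we can choose such an $r$ and a further subsequence for which the traces on $\partial U$ are bounded in $W^{1,p}$ and converge in $L^p$ to the trace of $y$. Since $p>N-1$, they converge uniformly. The degrees therefore converge at every point outside $y(\partial U)$, and so $\chi_{\imt(y_n,U)}\to\chi_{\imt(y,U)}$ in $L^1$. On the other hand, Proposition \ref{prop:known}(i)--(ii) gives
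\[
\|u^n_a-\chi_{\imt(y_n,U)}\|_{L^1}\le\kappa,\qquad\|\chi_{\imt(y,a)}-\chi_{\imt(y,U)}\|_{L^1}\le\kappa .
\]
This is a contradiction.
\end{proof}

\subsection{Limits of spherical sets}
The next lemma says that a sphere can wrap around a handle only if it has a definite amount of area away from the handle's surface.

\begin{lemma}\label{lem:handle}
Let $N=3$ and let $\alpha,\beta$ be smooth closed $1$-forms on an open set $G$. Let $\zeta\in C_c^\infty(G;[0,1])$, and let $Z$ be the closure of $\{0<\zeta<1\}$. There are $c_0,c_1>0$ such that, for every $w\in W^{1,p}(S(0,1);\R^3)$,
\[
\mathfrak a:=\int_{w^{-1}(Z)}|n_w|\,d\mathscr H^2<c_0\qquad\Longrightarrow\qquad\Big|\int_{S(0,1)}w^*(\zeta\,\alpha\wedge\beta)\Big|\le c_1\mathfrak a .
\]
\end{lemma}

\begin{proof}
Since $p>2$, there are smooth maps $w_k\to w$ uniformly with $n_{w_k}\to n_w$ in $L^1$. As $Z$ is closed, $\mathfrak a$ is upper semicontinuous along this sequence. So we may assume that $w$ is smooth.

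\emph{Step 1 (A short slice).} For a regular value $t\in(0,1)$ of $\zeta\circ w$, let $L(t)$ be the length of $w$ restricted to $\{\zeta\circ w=t\}$. Let $(e,\tau)$ be an orthonormal frame on the sphere with $\tau$ tangent to this level set. Then $D\zeta(w)\cdot\partial_\tau w=0$, and hence
\[
|D^{\rm t}(\zeta\circ w)|\,|\partial_\tau w|=|D\zeta(w)\cdot\partial_ew|\,|\partial_\tau w|\le\|D\zeta\|_\infty|\partial_ew\times\partial_\tau w|=\|D\zeta\|_\infty|n_w| .
\]
By the coarea formula and Sard's theorem, some regular value $t$ satisfies $L(t)\le2\|D\zeta\|_\infty\mathfrak a$. We choose $c_0$ so small that this forces $L(t)<\dist(\spt\zeta,\R^3\setminus G)$.

\emph{Step 2 (Exactness).} The set $X:=\{\zeta\circ w\ge t\}$ is a compact subsurface of the sphere, bounded by finitely many smooth circles $\gamma_j$ (possibly none). Each loop $w|_{\gamma_j}$ lies in a ball contained in $G$. Therefore
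\[
\int_{\gamma_j}w^*\alpha=\int_{\gamma_j}w^*\beta=0 .
\]
Each component of $X$ is a sphere with discs removed, so its first homology is generated by its boundary circles. It follows that $w^*\alpha=d\vartheta$ on $X$ for a smooth function $\vartheta$.

Let $\vartheta_j$ be a value of $\vartheta$ on $\gamma_j$, and let $L_j$ be the length of $w|_{\gamma_j}$. Then $|\vartheta-\vartheta_j|\le cL_j$ on $\gamma_j$, and Stokes' theorem gives
\[
\Big|\int_Xw^*(\alpha\wedge\beta)\Big|=\Big|\sum_j\int_{\gamma_j}(\vartheta-\vartheta_j)\,w^*\beta\Big|\le c\sum_jL_j^2\le c\,L(t)^2\le c\,\mathfrak a .
\]
Finally, $|\zeta\circ w-\chi_X|\le\chi_{w^{-1}(Z)}$. So the integral over $X$ differs from the one in the statement by at most $c\,\mathfrak a$.
\end{proof}

\begin{proposition}[Perimeter excess]\label{prop:excess}
Let $C$ be obstructed. There is $\delta>0$ such that, for all spherical sets $E_1,\dots,E_m$ with $m\le M$,
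\[
\Big\|\sum_{i=1}^m\chi_{E_i}-\chi_C\Big\|_{L^1}\le\delta\qquad\Longrightarrow\qquad\sum_{i=1}^m\per(E_i)\ge\per(C)+\delta .
\]
\end{proposition}

\begin{proof}
Otherwise, there are $m\le M$ and spherical sets $E^n_i$, with associated maps $w^n_i$, such that
\[
\sum_{i=1}^m\chi_{E^n_i}\to\chi_C\ \text{ in }L^1,\qquad \limsup_{n\to\infty}\sum_{i=1}^m\per(E^n_i)\le\per(C).
\]
Set $\mu_n:=\sum_i|D\chi_{E^n_i}|$ and $\mu:=|D\chi_C|$, so that $\spt\mu=\Sigma$. By lower semicontinuity, $\liminf_n\mu_n(G)\ge\mu(G)$ for all open sets $G$. Moreover, $\limsup_n\mu_n(\RN)\le\mu(\RN)$. Hence $\mu_n\to\mu$ narrowly.

\emph{Case $N=2$.} Let $\gamma^n_i\colon[0,1]\to\R^2$ be the constant-speed reparametrization of the loop $w^n_i$, and let $L^n_i$ be its length. By \eqref{eq:push}, $\mu_n=\sum_iL^n_i(\gamma^n_i)_\#\mathscr L^1$. Up to a subsequence, $L^n_i\to L_i$. If $L_i>0$, the curves $\gamma^n_i$ stay bounded because $(\mu_n)$ is tight. They are equi-Lipschitz, so a further subsequence converges uniformly to a curve $\gamma_i$. Therefore
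\[
\mu=\sum_{i:\,L_i>0}L_i(\gamma_i)_\#\mathscr L^1,\qquad\Sigma=\bigcup_{i:\,L_i>0}\gamma_i([0,1]).
\]
Thus $\Sigma$ has at most $M$ components, a contradiction.

\emph{Case $N=3$.} Let $\alpha,\beta$ be as in Definition \ref{def:obstructed}, defined on an open set $G\supset\Sigma$. Take $\zeta\in C_c^\infty(G;[0,1])$ equal to one near $\Sigma$. The compact set $Z$ of Lemma \ref{lem:handle} does not meet $\Sigma$, so $\mu_n(Z)\to0$. Put $\omega:=\zeta\,\alpha\wedge\beta$. By \eqref{eq:deg}, \eqref{eq:push}, and Lemma \ref{lem:handle},
\[
\Big|\int_{\partial^*C}\alpha\wedge\beta\Big|=\Big|\int_Cd\omega\Big|=\lim_n\Big|\sum_i\int_{E^n_i}d\omega\Big|=\lim_n\Big|\sum_i\int_{S(0,1)}(w^n_i)^*\omega\Big|\le c_1\lim_n\mu_n(Z)=0 .
\]
This is again a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorems \ref{thm:main}{\rm(i)} and \ref{thm:obstruction}]
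We treat both statements together, setting $\eta_n=0$, $\per_0:=\per$, and $\varrho_0*u:=u$ for Theorem \ref{thm:obstruction}. Passing to a subsequence, we may assume that the lower limit of the energies is a finite limit.

In each set $\Omega^{A^*}_\delta$, all minors of $Dy_n$ converge weakly in $L^1$ to those of $Dy$. Using polyconvexity and then letting $\delta\to0^+$, we get
\[
\liminf_{n\to\infty}\int_{\Omega^{A_n}_{\eps_n}}W(Dy_n)\,dx\ge\int_\Omega W(Dy)\,dx .
\]
Let $a\in A$. By Proposition \ref{prop:holes}, $\sum_{i\in I_a}|E^n_i|\to|\imt(y,a)|$ and $\varrho_{\eta_n}*u^n_a\to\chi_{\imt(y,a)}$ in $L^1$. By the triangle inequality and the lower semicontinuity of the total variation,
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}\sum_{i\in I_a}\per_{\eta_n}(E^n_i)\ge\liminf_{n\to\infty}|D(\varrho_{\eta_n}*u^n_a)|(\RN)\ge\per(\imt(y,a)).
\end{equation}
The index sets $I_a$ are disjoint, so summing over $a\in A$ proves Theorem \ref{thm:main}(i).

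Suppose now that $\eta_n=0$ and that $\imt(y,a)$ is obstructed. The holes are spherical by Proposition \ref{prop:known}(ii). Hence Proposition \ref{prop:excess} improves the lower bound in \eqref{eq:lsc} to $\per(\imt(y,a))+\delta$. This proves Theorem \ref{thm:obstruction}.
\end{proof}

\subsection{Optimality of the lower bound}

\begin{lemma}[Flattening a ball]\label{lem:flat}
There is $L=L(N)$ with the following property. For every $\delta\in(0,1)$ there is an orientation-preserving bi-Lipschitz homeomorphism $f_\delta$ of $\RN$ that fixes $0$, is the identity outside $B(0,3)$, and satisfies
\[
|f_\delta(B(0,1))|=\delta|K_1|,\qquad|Df_\delta|+|(Df_\delta)^{-1}|\le L\quad\text{a.e.\ in }\RN\setminus B(0,1).
\]
\end{lemma}

\begin{proof}
Let $q$ be a fixed bi-Lipschitz homeomorphism that preserves each ray from the origin, maps $B(0,1)$ onto $K_1$, and is the identity outside $B(0,2)$. With $b:=(1-|x'|)_+$, define
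\[
s_\delta(x):=\big(x',\sgn(x_N)\,\sigma(b,|x_N|)\big),\qquad
\sigma(b,t):=\begin{cases}\delta t&\text{if }0\le t\le b,\\[1pt] t-(1-\delta)\,b\,\dfrac{2-t}{2-b}&\text{if }b\le t\le2,\\[5pt] t&\text{if }t\ge2.\end{cases}
\]
The map $s_\delta$ is a bi-Lipschitz homeomorphism, and it is the identity outside $B(0,3)$. On $K_1$ it is given by $(x',\delta x_N)$. For $t>b$, we have $1\le\partial_t\sigma\le2$ and $|\partial_b\sigma|\le2$. Thus $Ds_\delta$ and its inverse are bounded outside $K_1$, uniformly in $\delta$. We take $f_\delta:=s_\delta\circ q$.
\end{proof}

The adjustment of the radius in Step 2 below, and the use of (W3) in Step 3, are adapted from the proof of \cite[Theorem 2.5]{BF}.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)--(iii)}]
Let $(A,y)\in\Q$ and $C_a:=\imt(y,a)$. Write $\eps=\eps_n$ and $\eta=\eta_n$, with $n$ so large that the balls $B(a,6\eps)$, $a\in A$, are disjoint and contained in $\Omega$.

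\emph{Step 1 (Flattening).} For $\delta\in(0,1)$, let $F_\delta(x):=a+\eps f_\delta((x-a)/\eps)$ in each ball $B(a,3\eps)$, and let $F_\delta(x):=x$ elsewhere. For $t\in(1,2)$, Lemma \ref{lem:flat} gives
\[
|F_\delta(B(a,t\eps))|\le c\,\eps^N(\delta+t-1).
\]
Since $\det Dy\in L^1(\Omega)$, we can fix $\delta$ and $t_0\in(1,2)$ such that
\begin{equation}\label{eq:small}
\int_{F_\delta(B(a,t_0\eps))}\det Dy\,dx\le\eps\eta\quad\text{for all }a\in A.
\end{equation}
By Lemma \ref{lem:div}, the map $\hat y:=y\circ F_\delta$ belongs to $\Y^A$ and has cavities $C_a$ up to null sets.

\emph{Step 2 (Admissibility).} Choose $t\in(1,t_0)$ such that all balls $B(a,t\eps)$ are good for $\hat y$. Let $G_t$ be the identity outside the balls $B(a,5\eps)$. In each of these balls, let $G_t$ be the radial map whose profile interpolates affinely the values $0\mapsto0$, $2\eps\mapsto2t\eps$, $5\eps\mapsto5\eps$. Its bi-Lipschitz constant is bounded independently of $t$ and $\eps$. By Lemma \ref{lem:div}, $\tilde y:=\hat y\circ G_t$ belongs to $\Y^A$ and has the same cavities.

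In $B(a,2\eps)$ we have $\tilde y(x)=\hat y(a+t(x-a))$. The local conditions defining good domains are invariant under dilations. Property \eqref{eq:inv} is also inherited, because $G_t$ preserves null sets and maps $B(a,\eps)$ onto $B(a,t\eps)$. Hence the balls $B(a,\eps)$ are good for $\tilde y$. By Proposition \ref{prop:known}(iii), the restriction $y_n$ of $\tilde y$ to $\Omega^A_\eps$ belongs to $\Y^A_\eps$. Clearly, $y_n=y$ in $\Omega^A_{5\eps}$.

\emph{Step 3 (Energy).} The map $F_\delta\circ G_t$ sends $B(a,5\eps)$ onto itself. Outside the balls $B(a,\eps)$, its gradient and the inverse of its gradient are bounded by a constant depending only on $N$. Lemma \ref{lem:W} and a change of variables give
\begin{equation}\label{eq:elastic}
\int_{B(a,5\eps)\setminus B(a,\eps)}W(Dy_n)\,dx\le c\int_{B(a,5\eps)}(W(Dy)+1)\,dx,
\end{equation}
with $c$ independent of $\eps$, $\delta$, and $t$.

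By Proposition \ref{prop:known}(i) and \eqref{eq:small}, the holes of $y_n$ satisfy
\[
\|\chi_{E_a}-\chi_{C_a}\|_{L^1}=\int_{B(a,\eps)}\det D\tilde y\,dx=\int_{F_\delta(B(a,t\eps))}\det Dy\,dx\le\eps\eta .
\]
Since $\per_\eta(C_a)\le\per(C_a)$ and $\|D\varrho_\eta\|_{L^1}=c/\eta$, it follows that
\[
|E_a|\le|C_a|+\eps\eta,\qquad\per_\eta(E_a)\le\per(C_a)+c\,\eps .
\]
If $\E(A,y)<+\infty$, the right-hand side of \eqref{eq:elastic} tends to zero. Therefore $\limsup_n\E_{\eps_n,\eta_n}(A,y_n)\le\E(A,y)$. This inequality is trivial if $\E(A,y)=+\infty$. Together with (i), it proves (ii).

\emph{Step 4 (Minimizers).} By (ii), $\limsup_n\inf\E_{\eps_n,\eta_n}\le\inf\E$. Almost minimizers thus have bounded elastic energy. By Proposition \ref{prop:known}(iv), each of their subsequences has a further subsequence that converges to some $(A,y)\in\Q$. By (i), $\E(A,y)$ does not exceed the lower limit of the infima along it. This proves (iii).
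\end{proof}

\section{Examples}\label{sec:example}

In this section, $N\in\{2,3\}$ and (W4) holds. Both remaining theorems use the following deformation.

\begin{example}[An obstructed cavity]\label{ex:model}
For $N=2$, fix $0<\ell\le\frac1{3(M+1)}$ and set
\[
\phi(x'):=\sum_{j=0}^M\Big(\ell-\Big|x'+\frac12-\frac j{M+1}\Big|\Big)_+ .
\]
For $N=3$, set $\phi(x'):=\big(\frac14-\big||x'|-\frac34\big|\big)_+$. In both cases $\phi$ is Lipschitz and vanishes for $|x'|\ge1$. Let
\[
T:=\{|x_N|<\phi(x')\},\qquad C:=\{|x'|\le1,\ |x_N|\le\phi(x')\}.
\]
Thus $C$ is the union of $\overline T$ with a flat segment or disc, and $C\cong T$.

For $N=2$, the set $T$ consists of $M+1$ squares with disjoint closures. For $N=3$, it is a solid torus with square cross-section. In that case, let $\alpha$ and $\beta$ be the differentials of the angles around the vertical axis and around the core circle. Then $\int_{\partial T}\alpha\wedge\beta=\pm4\pi^2$. So $T$ and $C$ are obstructed in both dimensions.

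For $\tau\in(0,1]$, let $r:=1+\tau$ and
\[
\phi_\tau(x'):=\phi(x')+\min\{\tau,\,r-|x'|\},\qquad O_\tau:=\{|x'|<r,\ |x_N|<\phi_\tau(x')\}.
\]
This is a Lipschitz domain with $C\subset O_\tau\subset O_1$ and $|O_\tau\setminus T|\le8\pi\tau$. The function $k(x'):=(r-|x'|)/\phi_\tau(x')$ is Lipschitz and bounded away from zero. It equals one for $1\le|x'|<r$, and it satisfies $k\le r/\tau$. Define
\begin{align*}
f&\colon O_\tau\to K_1,&f(x)&:=\tfrac1r\big(x',k(x')x_N\big),\\
v&\colon K_1\setminus\{0\}\to K_r\setminus\overline K_1,&v(x)&:=\big(1+(r^N-1)\|x\|^N\big)^{1/N}\frac x{\|x\|},\\
\Psi&\colon\RN\setminus\overline K_1\to\RN\setminus C,&\Psi(\xi)&:=\Big(\xi',\ \xi_N+\sgn(\xi_N)\big(\phi(\xi')-(1-|\xi'|)_+\big)\Big).
\end{align*}
The map $f$ is bi-Lipschitz, with $f(0)=0$ and $\det Df=r^{-N}k$. The maps $v$ and $\Psi$ are locally bi-Lipschitz homeomorphisms. They satisfy
\[
|Dv(x)|\le c/|x|,\qquad\det Dv=r^N-1,\qquad|D\Psi|\le c,\qquad\det D\Psi=1 .
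\]
Hence $z:=\Psi\circ v\circ f$ maps $O_\tau\setminus\{0\}$ homeomorphically onto $O_\tau\setminus C$, and $z^{-1}(\xi)\to0$ as $\xi\to C$. Since $r^N-1\le Nr^{N-1}\tau$, we have
\begin{equation}\label{eq:z}
|Dz(x)|\le\frac{c_\tau}{|x|},\qquad\frac1{c_\tau}\le\det Dz\le N,\qquad\int_{O_\tau}\det Dz\,dx=|O_\tau\setminus T|\le8\pi\tau .
\end{equation}
A boundary point $(x',\pm\phi_\tau(x'))$ is sent by $v\circ f$ to $(x',\pm(r-|x'|))$, and $\Psi$ sends it back. So $z$ is the identity on $\partial O_\tau$, and we extend it by the identity to $\RN\setminus\{0\}$.

Now let $d$ be as in Theorem \ref{thm:failure}, let $a\in H$, and let $s>0$ satisfy $a+s\overline O_\tau\subset\Omega$. Put
\[
y(x):=d\Big(a+s\,z\Big(\frac{x-a}s\Big)\Big),\qquad C':=d(a+sC).
\]
We claim that $y\in\Y^{\{a\}}$ and $\imt(y,a)\cong C'$.

Since $p<N$, \eqref{eq:z} gives $y\in W^{1,p}(\Omega;\RN)$. Also, $y$ is bounded, equals $d$ near $\partial\Omega$, and is a locally bi-Lipschitz homeomorphism from $\Omega\setminus\{a\}$ onto $d(\Omega)\setminus C'$. By Lemma \ref{lem:div}, it remains to check \eqref{eq:div}.

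Suppose first that $\varphi$ is constant near $a$. Define $\Phi:=\varphi\circ y^{-1}$ in $d(\Omega)\setminus C'$ and $\Phi:=\varphi(a)$ on $C'$. This function is constant near $C'$, so it is Lipschitz with compact support in $d(\Omega)$. The identity $-\int\psi\cdot D\Phi\,d\xi=\int\Phi\dv\psi\,d\xi$ becomes \eqref{eq:div} after the substitution $\xi=y(x)$ outside $C'$. A general $\varphi$ is a uniform limit of such functions, with bounded gradients converging a.e. Since $\cof Dy\in L^1$, the claim follows.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Take $y$ from Example \ref{ex:model}. Its Jacobian lies between two positive constants, so its elastic energy is finite by (W4). Its cavity is equivalent to $d(a+sT)$, which has finite perimeter. This set is obstructed, because Definition \ref{def:obstructed} is invariant under smooth diffeomorphisms. Theorem \ref{thm:obstruction} gives the conclusion.
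\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The rescaling $\Omega\mapsto s\Omega$, $y\mapsto s\,y(\cdot/s)$ preserves the datum $d(x)=Rx$. It multiplies the bulk and volume terms by $s^N$ and the perimeter terms by $s^{N-1}$. So it suffices to prove the theorem for one positive value of $\lp$ of our choice. We take $\Omega=O_\tau$, with $\tau$ small and then $R$ large.

\emph{Step 1 (Constants).} Let $P:=\per(T)$ and $V:=|O_1|$. By Proposition \ref{prop:excess}, there are $\delta\in(0,V)$ and $P'>P$ such that any family of at most $M$ spherical sets satisfies
\begin{equation}\label{eq:rigid}
\Big\|\sum_i\chi_{E_i}-\chi_T\Big\|_{L^1}\le\delta\qquad\Longrightarrow\qquad\sum_i\per(E_i)\ge P'.
\end{equation}
We require $8\pi\tau\le\delta/2$, and we set
\[
\Lambda:=V\,g\Big(\frac{\delta R^N}{2V}\Big),\qquad\lp:=\frac{\Lambda}{R^{N-1}P'}.
\]
By (W2), Lemma \ref{lem:W}, and (W4), for each $\kappa\ge1$ and all large $t$ we have
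\[
g(\kappa t)\le W\big((\kappa t)^{1/N}I\big)\le c_\kappa\big(W(t^{1/N}I)+1\big)\le c_\kappa\big(1+t^{p/N}+g(t)\big)\le c_\kappa\,g(t).
\]
Consequently, there is a constant $c_*$, independent of $\tau$ and $R$, such that
\begin{equation}\label{eq:doubling}
g(NR^N)\le c_*\Lambda\quad\text{for large }R,\qquad R^N/\Lambda\to0\quad\text{as }R\to+\infty .
\end{equation}
Since $g$ is convex and superlinear, $g(t)/t$ is nondecreasing for large $t$. We take $R$ so large that this holds for $t\ge\delta R^N/(2V)$.

\emph{Step 2 (Proof of {\rm(ii)} and {\rm(iii)}).} Let $(A,y)\in\Q_\eps$ be clamped, and set $J:=\int_{\Omega^A_\eps}\det Dy\,dx$. Apply Proposition \ref{prop:known}(ii) to the extension of $y$, on a good ball $U$ with $\Omega\Subset U\Subset\Omega'$. Since $\imt(y,U)=RU$ and $y=d$ in $U\setminus\Omega$, we obtain
\[
\chi_{R\Omega}\cong\chi_{\img(y,\Omega^A_\eps)}+\sum_{a\in A}\chi_{E_a},\qquad\text{so}\qquad\Big\|\sum_{a\in A}\chi_{E_a}-\chi_{R\Omega}\Big\|_{L^1}=J .
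\]

If $J\le\delta R^N/2$, the sets $R^{-1}E_a$ satisfy the hypothesis of \eqref{eq:rigid}. Hence $\E_\eps(A,y)\ge\lp R^{N-1}P'=\Lambda$.

If $J>\delta R^N/2$, then $\bar t:=J/|\Omega^A_\eps|\ge\delta R^N/(2V)$. Jensen's inequality gives
\[
\E_\eps(A,y)\ge\int_{\Omega^A_\eps}g(\det Dy)\,dx\ge J\,\frac{g(\bar t)}{\bar t}\ge\Lambda .
\]
This proves (ii).

For (iii), let $(A,y)\in\Q$ be clamped and set $J:=\int_\Omega\det Dy\,dx$. The case $J>\delta R^N/2$ is unchanged. In the other case, consider the spherical sets $\imt(y,B(a,r_a))$ for small good radii $r_a$. By Proposition \ref{prop:known}(i), up to null sets they are disjoint subsets of $R\Omega$, and they cover it except for a set of measure at most $J$. So \eqref{eq:rigid} yields
\[
\sum_{a\in A}\per\big(\imt(y,B(a,r_a))\big)\ge R^{N-1}P'.
\]
Taking the lower limit in each $r_a$ and using \eqref{eq:P}, we find $\E(A,y)\ge\Lambda$.

\emph{Step 3 (Proof of {\rm(i)}).} Let $y:=Rz$. By Example \ref{ex:model}, applied in $\Omega'$, the state $(\{0\},y)$ is clamped and its cavity is equivalent to $RT$. For $R^N\ge c_\tau$, \eqref{eq:z} gives $1\le\det Dy\le NR^N$. By convexity,
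\[
g(\det Dy)\le g(1)+\frac{\det Dz}{N}\,g(NR^N).
\]
Using (W4), \eqref{eq:z}, and \eqref{eq:doubling}, we arrive at
\begin{align*}
\E(\{0\},y)&\le c\Big(1+R^p\int_{O_\tau}|Dz|^p\,dx+\tau\Lambda\Big)+\lv R^N|T|+\lp R^{N-1}P\\
&\le\Big(\frac P{P'}+c\,\tau+o(1)\Big)\Lambda\qquad\text{as }R\to+\infty,
\end{align*}
where $c$ does not depend on $\tau$ or $R$. Since $P<P'$, we obtain (i) by choosing first $\tau$ small and then $R$ large.

\emph{Step 4 (The ratio in the plane).} Let $N=2$. It is enough to show that $P/P'$ can be made arbitrarily small. Each square of $T$ has area $2\ell^2$, and $P=4\sqrt2\,(M+1)\ell$. If the hypothesis of \eqref{eq:rigid} holds with $\delta=\ell^2$, each of the $M+1$ squares meets some $E_i$ in a set of positive measure. Hence one of the sets $E_i$ meets two squares.

Up to a null set, this $E_i$ lies in the convex hull of its associated loop. The length of the loop equals $\per(E_i)$ and is at least twice its diameter. Thus \eqref{eq:rigid} holds with
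\[
P'=2\Big(\frac1{M+1}-2\ell\Big),
\]
and $P/P'\to0$ as $\ell\to0^+$.
\end{proof}

\end{document}
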